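# Classification of solitons in a 3d integrable model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exponential solutions of Sergeev's three trilinear equations on the cubic lattice are classified. For parameters outside an explicit set of codimension two, every formal power series solution in finitely many exponentials terminates after a gauge transformation and is a Casorati determinant. On the exceptional set this statement is false. The classification contains new solitons, which are neither of the usual nor of the resonant type. For positive parameters, the positive solutions made of real exponentials are exactly those given by six totally nonnegative Grassmannians.

## 1. Introduction

The classical lattice model studied by Sergeev in [1] is governed by three equations for three tau functions on $\mathbb Z^3$:

$$
\begin{aligned}
r_\alpha\,\tau_\alpha(p+e_\beta+e_\gamma)\,\tau_\beta(p)\,\tau_\gamma(p)
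={}&\tau_\alpha(p)\,\tau_\beta(p+e_\gamma)\,\tau_\gamma(p+e_\beta)\\
&+s_\beta\,\tau_\alpha(p+e_\beta)\,\tau_\beta(p+e_\gamma)\,\tau_\gamma(p)\\
&+s_\gamma^{-1}\tau_\alpha(p+e_\gamma)\,\tau_\beta(p)\,\tau_\gamma(p+e_\beta).
\end{aligned}\tag{1}
$$

Here $(\alpha,\beta,\gamma)$ is a cyclic permutation of $(1,2,3)$, and $r_\alpha,s_\alpha$ are nonzero constants. The dispersion relation, the phase shift and the multi-soliton formula were given in [1]. Later, (1) was solved in theta functions [2, 3], and the $N$-soliton solutions were derived from a rational curve [3, 4].

The generality of the theta function formula is asserted in [3, Proposition 1], but the proof there checks that the formula is a solution. A curve is recovered from a given solution in [2, 3] only for finite or periodic lattices. To our knowledge, the exponential sums that solve (1) on the infinite lattice have not been determined. We prove three results on this converse problem.

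* Every power series solution in finitely many exponentials is gauge equivalent to a finite determinant, whatever resonances there are between the exponentials. The exceptional parameters are found exactly (Theorem 1).
* The known kinds of solitons do not exhaust the exponential sums. There are solutions whose Newton polytope is a cuboctahedron (Theorem 2).
* The positive real solitons are classified completely, with no exceptional parameters (Theorem 3).

The determinants themselves are the standard Casoratians of Hirota's equation [5, 6], which include resonant solitons [7]. Recovering a curve from a formal wave function is Krichever's method [8]. For the continuous KP equation, exponential sums with prescribed support are studied in [9, 10]. Theorem 3 is modelled on the theorem of Kodama and Williams [11] that a KP soliton given by a point of the real Grassmannian is regular for all times if and only if the point is totally nonnegative. Here no determinant form is assumed, and positivity is required only at lattice points.

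We first parametrize (1) and recall the determinants. Then we construct a wave function and show that the dispersion relation allows it only finitely many poles. The classification follows from this.

## 2. Trilinear equations

For $z\in(\mathbb C^*)^3$ put $z^p=z_1^{p_1}z_2^{p_2}z_3^{p_3}$, and call $z$ the *exponent*. Fix a finitely generated group $\Gamma\subset(\mathbb C^*)^3$ and a homomorphism $\deg:\Gamma\to\mathbb Z$. Let $R$ be the ring of formal series

$$c+\sum_{z\in\Gamma,\ \deg z>0}c_z z^p$$

with finitely many terms in each degree. Let $\widehat R$ be the same ring with coefficients polynomial in $p$. Power series in finitely many exponentials lie in such a ring $R$ whenever no nonempty product of these exponentials, repetitions allowed, equals $1$.

A *series solution* is a solution of (1) in $R$ with constant terms $1$. The constant term of (1) gives the first of the following conditions, and we assume the second:

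$$r_\alpha=1+s_\beta+s_\gamma^{-1},\qquad s_\alpha\ne-1.\tag{2}$$

Choose six *marked points* $a_\alpha=c_\alpha^0$, $b_\alpha=c_\alpha^1$ with

$$s_\alpha=-\frac{(b_\alpha-a_\beta)(a_\alpha-a_\gamma)}{(b_\alpha-a_\gamma)(a_\alpha-a_\beta)}.\tag{3}$$

They are unique up to a Möbius transformation, and we take them finite. They are distinct because $s_\alpha\ne0,-1$ and $r_\alpha\neq0$. Let $X$ be $\mathbb P^1$ without the marked points, and put

$$f_\alpha(x)=\frac{x-a_\alpha}{x-b_\alpha},\qquad f=(f_1,f_2,f_3),\qquad E_p(x)=f(x)^p.$$

For any $\beta\ne\gamma$ define

$$
L_{\beta\gamma}(y)P=\sum_{i,j=0}^1(-1)^{i+j}\Big(\frac1{y-c_\beta^i}-\frac1{y-c_\gamma^j}\Big)\frac{P(p+ie_\beta+je_\gamma)}{\tau_\beta(p+je_\gamma)\,\tau_\gamma(p+ie_\beta)}.\tag{4}
$$

By (2) and (3), equation (1) is $L_{\beta\gamma}(a_\alpha)\tau_\alpha=0$ with denominators cleared.

The equations are invariant under the *gauge transformations*

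$$\tau_\alpha\mapsto g(p)\,\varphi_\alpha(p_\alpha)\,\tau_\alpha,\qquad g(p)=g_1(p_1)g_2(p_2)g_3(p_3).$$

These take a solution $P$ of $L_{\beta\gamma}(y)P=0$ to $gP$. For series, each one-variable factor is an exponential times a unit of $R$.

Let $H$ be a $k$-dimensional space of functionals $F\mapsto\sum c_{\kappa,j}F^{(j)}(\kappa)$, involving finitely many finite *nodes* $\kappa\in X$. For a basis $h_1,\dots,h_k$ put

$$
\begin{gathered}
T[F]=\det\big(h_i(x^{j-1}F)\big)_{i,j=1}^k,\qquad Q(p,y)=T[(x-y)E_p],\\
T_\alpha(p)=Q(p,a_\alpha)=Q(p+e_\alpha,b_\alpha).
\end{gathered}\tag{5}
$$

We call $(T_1,T_2,T_3)$ a *Casoratian*, and call it *simple* if $H$ involves no derivatives. A Möbius change of $x$ that keeps all these points finite preserves both classes up to gauge.

Up to sign, $Q(p,y)$ is the determinant of the matrix $(h_i(x^jE_p))_{0\le j\le k}$ bordered by the row $(y^j)$. Hence $H$ annihilates $Q(p,\cdot)E_p$.

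**Lemma 1.** *Every Casoratian solves (1). With $\tau_\alpha=T_\alpha$ and denominators cleared, $L_{\beta\gamma}(y)Q=0$.*

*Proof.* Border the matrix $(h_i(x^jF))_{0\le j\le k+1}$ by the rows $(y^j)$ and $(y'^j)$. Its determinant is $\pm(y-y')T[(x-y)(x-y')F]$. Writing $y_{ij}=y_j-y_i$ and $T_{ij}=T[(x-y_i)(x-y_j)F]$, we get the Plücker relation

$$y_{13}y_{24}\,T_{13}T_{24}=y_{12}y_{34}\,T_{12}T_{34}+y_{14}y_{23}\,T_{14}T_{23}.\tag{6}$$

Take $F=(x-y)(x-a_\beta)(x-a_\gamma)E_p$. For $c,c'$ among $y,a_\beta,b_\beta,a_\gamma,b_\gamma$, the numbers $(c-c')\,T[F/((x-c)(x-c'))]$ satisfy the Plücker relations by (6). So they are the determinants $[\mu_c,\mu_{c'}]$ of five plane vectors. Any five plane vectors satisfy the telescoping identity

$$\sum_{i,j=0}^1(-1)^{i+j}\frac{[\mu_\beta^i,\mu_\gamma^j]}{[\mu,\mu_\beta^i]\,[\mu,\mu_\gamma^j]}=0.\tag{7}$$

With $\mu=\mu_y$ this is $L_{\beta\gamma}(y)Q=0$. At $y=a_\alpha$ it is (1). ∎

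For example, $h_j=\delta_{v_j}+\mathrm{const}\cdot\delta_{u_j}$ gives

$$
\frac{Q(p,y)}{\prod_l(v_l-y)E_p(v_l)}\ \propto\ \det\Big(\delta_{jl}+\frac{A_j}{u_j-v_l}\,\frac{(u_j-y)E_p(u_j)}{(v_l-y)E_p(v_l)}\Big).\tag{8}
$$

At $y=a_\alpha$ these are the solitons of [1]. The exponent of a soliton is $f(u)/f(v)$, its parameters are $\lambda_\alpha=(u-a_\alpha)/(v-a_\alpha)$, and the phase shift is $\frac{(u-u')(v-v')}{(u-v')(v-u')}$.

## 3. Linear system

Fix a series solution. For $\Phi=E_p(y)P$, the equation $L_{\beta\gamma}(y)P=0$ becomes

$$
D_\alpha\Phi:=\sum_{i,j=0}^1(-1)^{i+j}\frac{(c_\beta^i-c_\gamma^j)\,\Phi(p+ie_\beta+je_\gamma)}{\tau_\beta(p+je_\gamma)\,\tau_\gamma(p+ie_\beta)}=0,\tag{9}
$$

which does not contain $y$. This is a form of the auxiliary linear system of [1]. We need its zero curvature condition explicitly.

**Lemma 2.** *There are $\mu_\alpha^i\in R^2$ with constant terms $(c_\alpha^i,1)$ such that, for every $\Phi$,*

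$$\sum_{\alpha,i}(-1)^i\mu_\alpha^i\,(D_\alpha\Phi)(p+ie_\alpha)=0.\tag{10}$$

*Proof.* We arrange the twelve equalities

$$[\mu_\beta^i,\mu_\gamma^j]=(c_\beta^i-c_\gamma^j)\,\tau_\alpha(p+ie_\beta+je_\gamma).$$

Put $\mu_1^0=\tau_3(p)(a_1,1)$ and $\mu_2^0=(a_2,1)$. Determine $\mu_3^0$ by its brackets with these two vectors. Then determine each $\mu_\alpha^1$ by its brackets with $\mu_\beta^0$ and $\mu_\gamma^0$. This gives the nine equalities with $(i,j)\neq(1,1)$. The other three follow by comparing (7), for $\mu=\mu_\alpha^0$, with $L_{\beta\gamma}(a_\alpha)\tau_\alpha=0$.

The coefficient of $\Phi(p+\sum i_\alpha e_\alpha)$ in (10) is now a multiple of $\sum_\alpha\mu_\alpha^{i_\alpha}[\mu_\beta^{i_\beta},\mu_\gamma^{i_\gamma}]$, which is zero. ∎

In the *vacuum* $\tau_\alpha=1$, the operator $D_\alpha$ multiplies $w^p$ by

$$\sigma_\alpha(w)=[\nu_\beta,\nu_\gamma],\qquad \nu_\alpha=(a_\alpha,1)-w_\alpha(b_\alpha,1).$$

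**Lemma 3.**

1. *For $w\in(\mathbb C^*)^3$, $\sigma(w)=0$ if and only if $w=f(u)$ with $u\in X$.*
2. *For $z\ne1$, at most two pairs $(u,v)\in X^2$ satisfy $z=f(u)/f(v)$. In particular $\sigma(zf(y))\not\equiv0$.*
3. *Let $u\in X$ be finite and let $\pi$ be a polynomial. If $\pi(p)E_p(u)$ solves the vacuum system, it is a linear combination of the derivatives $E_p^{(i)}(u)$.*

*Proof.* (1) The vector $\nu_\alpha$ represents the point $f_\alpha^{-1}(w_\alpha)$ of $\mathbb P^1$.

(2) Such a pair has $u\ne v$, so every $z_\alpha\ne1$. The Möbius map $f_\alpha^{-1}(z_\alpha f_\alpha)$ sends $v$ to $u$ and fixes exactly $a_\alpha,b_\alpha$. The maps for $\alpha=1,2$ are therefore different, and they agree at no more than two points.

(3) On the line $p_2=p_3=0$, the polynomial $E_p^{(i)}(u)/E_p(u)$ has degree exactly $i$. After a subtraction, $\pi$ vanishes on this line. Now

$$\sigma_3=[\nu_1,(a_2,1)]-w_2[\nu_1,(b_2,1)],$$

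and both brackets are nonzero at $w_1=f_1(u)$. As difference operators in $p_1$, they are thus invertible on polynomial multiples of $f_1(u)^{p_1}$. So the vanishing propagates in the directions $\pm e_2$. By $\sigma_2$ it propagates in the directions $\pm e_3$ as well, and $\pi=0$. ∎

Define the set of solutions of the dispersion relation in $\Gamma$:

$$\Sigma=\{(u,v)\in X^2:\ u\ne v,\ f(u)/f(v)\in\Gamma\}.$$

Let $S$ be the set of points that occur in these pairs.

**Lemma 4.** *There is a unique series $P=1+\sum_{\deg z>0}P_z(y)z^p$ with rational coefficients $P_z$ that solves all the equations $L_{\beta\gamma}(y)P=0$. All poles of the $P_z$ on $\mathbb P^1$ lie in $S$. Moreover,*

$$P(p+ie_\beta,c_\beta^i)=\xi_\beta^i(p_\beta)\,\tau_\beta(p),\tag{11}$$

*where $\xi^i_\beta\in R$ has constant term $1$ and depends only on $p_\beta$.*

*Proof.* Suppose that the part $P^{<d}$ of degree less than $d$ is known, and that $\rho_\alpha=E_p^{-1}D_\alpha(E_pP^{<d})$ has no terms of degree less than $d$. Let $\deg z=d$ and $w=zf(y)$. The coefficient of $z^p$ in (10) reads $\sum_\alpha\nu_\alpha\rho_{\alpha,z}=0$.

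By Lemma 3, the matrix $(\nu_1,\nu_2,\nu_3)$ has rank two over $\mathbb C(y)$, so its kernel is spanned by $\sigma(w)$. Hence $\rho_z+P_z\sigma(w)=0$ has exactly one solution $P_z$. At $y\in X\setminus S$ we have $\sigma(w)\ne0$, so $P_z$ is regular there by induction.

Next consider a marked point $c=c_\beta^i$. For any series $P$ regular at $c$, put $\xi(p)=P(p+ie_\beta,c)/\tau_\beta(p)$. Then $L_{\beta\gamma}(y)P$ has at most a simple pole at $c$, with residue

$$(-1)^i\,\frac{\xi(p)-\xi(p+e_\gamma)}{\tau_\gamma(p+ie_\beta)}.\tag{12}$$

Assume that $P^{<d}$ is regular at $c$. For $\deg z=d$ we have $\ell P_z=-(L_{\beta\gamma}P^{<d})_z$, where

$$\ell(y)=(1-z_\gamma)\Big(\frac1{y-a_\beta}-\frac{z_\beta}{y-b_\beta}\Big)-(1-z_\beta)\Big(\frac1{y-a_\gamma}-\frac{z_\gamma}{y-b_\gamma}\Big).$$

If $z_\gamma\ne1$ for some $\gamma\ne\beta$, then $\ell$ has a pole at $c$, so $P_z$ is regular there.

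Otherwise $z_\beta\ne1$, and $\ell(c)$ is finite and nonzero. The residue (12) for $P^{<d}$ has no terms of degree less than $d$. Its coefficient of $z^p$ is therefore $\pm(1-z_\gamma)\xi_z=0$. Again $P_z$ is regular at $c$.

For the full series $P$, the residue (12) vanishes for both $\gamma\ne\beta$. This is (11). ∎

**Lemma 5.** *Suppose that $\tau_\alpha=g\varphi_\alpha T_\alpha$ is a gauge transform of a Casoratian. Then the $P_z$ together have finitely many poles. If $Q$ has no polynomial factors in $p$, then $gQ=c(y)P$ for a nonzero polynomial $c$.*

*Proof.* By Lemma 1, $gQ$ solves the linear system. So does the coefficient $Q_0$ in $gQ$ of any monomial in $p$ of highest total degree. Split $Q_0$ according to the cosets of $\Gamma$. A lowest term $z^p$ in any coset must satisfy $\sigma(zf(y))\equiv0$, so $z=1$. Let $c(y)$ be its coefficient. Then $Q_0-cP$ can have no lowest term, so $Q_0=cP$. Finally, the coefficients of $Q_0$ are polynomials in $y$. ∎

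## 4. Dispersion relation

Call the parameters *exceptional* if, in some coordinate on $\mathbb P^1$,

$$b_i=-a_i\quad(i=1,2,3)\qquad\text{and}\qquad a_\alpha^2=\pm a_\beta a_\gamma\quad\text{for some }\alpha.\tag{13}$$

These parameters form finitely many curves in the space of $(s_1,s_2,s_3)$. The point $(1,1,1)$, where the $a_i$ are the cube roots of unity, is exceptional.

We use two classical theorems.

* **Laurent [12].** The Zariski closure of any subset of a finitely generated subgroup of $(\mathbb C^*)^n$ is a finite union of cosets of subtori.
* **Nevanlinna [13].** Two nonconstant meromorphic functions on $\mathbb C$ are equal if there are five values each of which they take at the same points.

**Lemma 6.** *If $\Sigma$ is infinite, then the parameters are exceptional and some element of $\Gamma$ has a coordinate equal to $-1$.*

*Proof.* The set $\mathcal D=\{f(u)/f(v):u,v\in X,\ u\ne v\}$ is constructible. By Lemma 3, $\mathcal D\cap\Gamma$ is infinite. By Laurent's theorem, its closure has a component that is a coset of positive dimension, and $\mathcal D$ contains a dense open part of this coset. Hence there are $\zeta\in\Gamma$ and $m\in\mathbb Z^3\setminus0$ such that

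$$z(t)=(\zeta_1t^{m_1},\zeta_2t^{m_2},\zeta_3t^{m_3})\in\mathcal D$$

for all but finitely many $t$. For $z=f(u)/f(v)$ we have

$$Y_\alpha:=\frac{z_\alpha+1}{z_\alpha-1}=\frac{2uv-(a_\alpha+b_\alpha)(u+v)+2a_\alpha b_\alpha}{(a_\alpha-b_\alpha)(u-v)}.\tag{14}$$

Suppose first that the three quadratics $(x-a_\alpha)(x-b_\alpha)$ are linearly independent. Then (14) determines the point $(uv:u+v:1:u-v)$ linearly from $Y$. So $u$ and $v$ are rational functions of $t$.

The identities $f_\alpha(u)=\zeta_\alpha t^{m_\alpha}f_\alpha(v)$ show that $u$ and $v$, as functions of $\log t$, take each of the six marked values at the same points. If one of them is constant, the other omits six values and is constant too, which contradicts $m\neq0$. Otherwise Nevanlinna's theorem gives $u\equiv v$, again a contradiction.

The quadratics are therefore dependent. The pairs $\{a_\alpha,b_\alpha\}$ are then fibres of one map of degree two, and we can choose the coordinate so that $b_\alpha=-a_\alpha$. Now $Y_\alpha=(uv-a_\alpha^2)/(a_\alpha(u-v))$, whence

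$$\sum_\alpha K_\alpha Y_\alpha(t)\equiv0,\qquad K_\alpha=a_\alpha(a_\beta^2-a_\gamma^2)\ne0.$$

If $m_\alpha\ne0$, then $Y_\alpha$ tends to $\varepsilon_\alpha=\operatorname{sgn}m_\alpha$ as $t\to\infty$, and to $-\varepsilon_\alpha$ as $t\to0$.

The $m_\alpha$ cannot all be nonzero, because $\sum\varepsilon_\alpha K_\alpha$ is, up to sign, the Vandermonde determinant of the distinct numbers $\varepsilon_\alpha a_\alpha$. Nor can exactly one $Y_\alpha$ be nonconstant. So we may assume that $m_1=0$ and $m_2m_3\ne0$.

The two limits then give $Y_1=0$, that is $\zeta_1=-1$, and $K_2=\pm K_3$. Since $K_2\mp K_3=(a_3\pm a_2)(a_2a_3\mp a_1^2)$, condition (13) follows. ∎

## 5. Solitons

**Theorem 1.** *Assume (2).*

1. *Suppose that the parameters are not exceptional, or that no element of $\Gamma$ has a coordinate $-1$. Then every series solution is gauge equivalent to a Casoratian, and this Casoratian is a finite sum of exponentials.*
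2. *For all exceptional parameters there is a series solution that is not gauge equivalent to a Casoratian.*

*Proof.* (1) By Lemma 6, $S$ is finite. Choose the coordinate so that $\infty\notin S$. We express the polar parts of the wave function through its regular parts. This is an algebraic version of the usual $\bar\partial$ argument of inverse scattering (see [6]).

Write $F_{\kappa,j}$ for the coefficient of $(y-\kappa)^j$ in the Laurent expansion of $F$, and let $\Phi=E_p(y)P$. Each $\Phi_{\kappa,j}$ lies in $E_p(\kappa)\widehat R$ and solves (9). For $j\ge0$ its term of degree zero is $E_p^{(j)}(\kappa)/j!$. For $j<0$ it has only terms of positive degree.

Fix $v\in S$ and $j\ge1$. Every term of lowest degree in $\Phi_{v,-j}$ solves the vacuum system. By Lemma 3, it has exponent $f(u)$ with $(u,v)\in\Sigma$, and it can be removed by subtracting a combination of the $\Phi_{u,i}$ with $i\ge0$. The remainder is again a solution, so we can repeat this in increasing degree. Each $u$ occurs at most once, so the process ends and gives a finite sum

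$$\Phi_{v,-j}=\sum_{u}\sum_{i\ge0}A_{v,j}^{u,i}\,\Phi_{u,i},\qquad \deg\frac{f(u)}{f(v)}>0.\tag{15}$$

Choose $m$ that bounds the pole orders of the finitely many functions $P_{f(u)/f(v)}$ in positive degree. For $j>m$, the series $\Phi_{v,-j}$ contains no exponent $f(u)$. It therefore has no lowest term and is zero. Thus the poles of *all* the $P_z$ have order at most $m$.

Put $q(x)=\prod_{v\in S}(x-v)^m$ and $k=m|S|$. Then $qP$ is a polynomial in $y$ of degree at most $k$. By (15), $qPE_p$ is annihilated by the $k$ functionals

$$h_{v,j}(F)=(F/q)_{v,-j}-\sum_{u,i}A_{v,j}^{u,i}\,(F/q)_{u,i},\qquad v\in S,\quad 1\le j\le m.\tag{16}$$

Consider the matrix $E_p(v)^{-1}h_{v,j}(x^lE_p)$, $0\le l<k$, over $\widehat R$. Its part of degree zero is a unitriangular matrix times the matrix $(x^l/q)_{v,-j}$. The latter is invertible, by partial fractions. So the functionals (16) are independent, and their determinant $T[E_p]$ is an exponential times a unit of $\widehat R$.

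A polynomial of degree at most $k$ that satisfies these $k$ conditions is therefore determined by its coefficient of $y^k$. Comparing $qP$ with $Q$ gives

$$q(y)P(p,y)=g(p)\,Q(p,y),\qquad g(p)=(-1)^kP(p,\infty)/T[E_p].$$

By (5) and (11),

$$q(a_\alpha)\,\xi_\alpha^0\,\tau_\alpha=g(p)\,T_\alpha,\qquad q(b_\alpha)\,\xi_\alpha^1\,\tau_\alpha=g(p+e_\alpha)\,T_\alpha.\tag{17}$$

Hence $g(p+e_\alpha)/g(p)$ is a unit of $R$ that depends only on $p_\alpha$. Taking logarithms and solving term by term, we write it as $g_\alpha(p_\alpha+1)/g_\alpha(p_\alpha)$, where $g_\alpha$ is an exponential times a unit of $R$. Then $g/(g_1g_2g_3)$ is shift invariant, hence constant.

So (17) is a gauge equivalence, and $T_\alpha$ is an exponential times an element of $R$. Being a finite determinant, $T_\alpha$ is a finite sum of exponentials.

(2) Let $b_i=-a_i$ and $a_1^2=\varepsilon a_2a_3$ with $\varepsilon=\pm1$. Direct substitution gives

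$$\frac{f(a_1^2/v)}{f(v)}=(-1,\,t(v),\,t(v)^{-\varepsilon}),\qquad t(v)=-\frac{f_3(v)^\varepsilon}{f_2(v)}.$$

Take $\zeta=(-1,t,t^{-\varepsilon})$ with $t$ outside a suitable countable set, and put $\deg\zeta=1$. For every $n\ge1$ we then have $\zeta^{2n-1}=f(u_n)/f(v_n)$ with $u_n=a_1^2/v_n$. All these points are finite and distinct.

Form the determinants (8) from the first $N$ pairs, with $A_j=1$. They converge termwise as $N\to\infty$, and the limit gives a series solution together with its wave function $P$. The coefficient of $\zeta^{(2n-1)p}$ has a pole at $v_n$: the $n$-th soliton contributes one, and products of earlier solitons are regular there. So $P$ has infinitely many poles, and Lemma 5 excludes a Casoratian. ∎

Finite sums need not be given as perturbations of a vacuum.

**Corollary.** *Drop (2), and assume only that $r_\alpha s_\gamma+s_\beta\ne0$. Let the $\tau_\alpha$ be nonzero finite sums of exponentials that solve (1). Suppose that the ratios of exponents within each $\tau_\alpha$ together generate a torsion-free group $\Gamma$. Then dividing each $\tau_\alpha$ by one of its terms gives a series solution, with new constants satisfying (2). Under the hypothesis of Theorem 1(1) for these constants, it is gauge equivalent to a Casoratian, and the gauge factors are quotients of finite sums of exponentials.*

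*Proof.* Choose $\deg$ so that each $\tau_\alpha$ has a single lowest term, with exponent $(\zeta_{\alpha1},\zeta_{\alpha2},\zeta_{\alpha3})$. Division by these terms replaces $s_\beta$ by $s_\beta'=s_\beta\zeta_{\alpha\beta}/\zeta_{\gamma\beta}$ and preserves $r_\alpha s_\gamma/s_\beta$. The constant term of (1) gives the first condition in (2). It follows that

$$1+r_\alpha s_\gamma/s_\beta=(1+s'_\beta)(1+s'_\gamma)/s'_\beta,$$

which gives the second.

Theorem 1 now yields $\tau_\alpha=\psi_1(p_1)\psi_2(p_2)\psi_3(p_3)T_\alpha$, where we normalize every factor to begin with $1$. Let $\Gamma_i\subset\Gamma$ be the subgroup of exponents that involve only $p_i$. Keep only the terms of this identity with exponents in $\Gamma_1\times\Gamma_2\times\Gamma_3$. Among the $\Gamma_2\times\Gamma_3$ components that occur in what remains of $T_\alpha$, take one of least degree. Comparing its coefficients on the two sides expresses $\psi_1$ as a quotient of finite sums. The same argument applies to $\psi_2$ and $\psi_3$. ∎

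Derivatives in $H$ normally produce polynomial factors in $p$. One might therefore expect the Casoratian in Theorem 1 to be simple. This is not so.

Take four finite points $\kappa_j\in X$ and nonzero numbers $A_j,B_j$ such that

$$\sum_{j=1}^4\frac{A_jB_j}{(\kappa_j-a_\alpha)(\kappa_j-b_\alpha)}=0,\qquad\alpha=1,2,3.\tag{18}$$

For general $\kappa_j$ this is possible, since the three functions of $\kappa$ in (18) are linearly independent. We also take the $f(\kappa_j)$ multiplicatively independent, and put $W_{ij}=E_p(\kappa_i)/E_p(\kappa_j)$.

**Theorem 2.** *The functions*

$$\tau_\alpha=1+\sum_j\frac{A_jB_j}{\kappa_j-a_\alpha}+\sum_{i\ne j}\frac{A_iB_j}{\kappa_i-\kappa_j}\,\frac{\kappa_i-a_\alpha}{\kappa_j-a_\alpha}\,W_{ij}\tag{19}$$

*solve (1) and are not gauge equivalent to any simple Casoratian.*

The twelve exponents in (19) form the root system $A_3$, whose convex hull is a cuboctahedron. The construction is a binary Darboux transformation [14] in which (18) cancels the terms linear in $p$.

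*Proof.* Let $q=\prod_j(x-\kappa_j)$ and $h_j(F)=(F/q)_{\kappa_j,-1}+B_j\sum_iA_i(F/q)_{\kappa_i,0}$. In the polynomial basis $q/(x-\kappa_l)$, the matrix in (5) is diagonal plus rank one. So

$$T[F]\propto\prod_lF(\kappa_l)\,\Big(1+\sum_jA_jB_j\frac{F'(\kappa_j)}{F(\kappa_j)}+\sum_{i\ne j}\frac{A_iB_j}{\kappa_i-\kappa_j}\frac{F(\kappa_i)}{F(\kappa_j)}\Big).$$

For $F=(x-y)E_p$, the terms linear in $p$ cancel by (18). Omitting a common exponential, we find

$$Q(p,y)\propto q(y)\Big(1+\sum_{i\ne j}\frac{A_iB_jW_{ij}}{\kappa_i-\kappa_j}+\sum_{i,j}\frac{A_iB_jW_{ij}}{\kappa_j-y}\Big).$$

By Lemma 1, (19) is a solution.

Number the nodes so that $W_{14}$ is the lowest term. The polynomial $Q$ has degree four, and there is no $y$ at which it vanishes for all $p$. The four functions $Q(p,\kappa_j)E_p(\kappa_j)$ are nonzero multiples of $\sum_iA_iE_p(\kappa_i)$. For $\kappa\ne\kappa_1,\kappa_2,\kappa_3$, the lowest exponent of $Q(p,\kappa)E_p(\kappa)$ is $f(\kappa)f(\kappa_1)/f(\kappa_4)$, and these exponents are distinct. So the functionals without derivatives that annihilate $QE_p$ for all $p$ form a space of dimension exactly three. This holds in any coordinate, since $\kappa=\infty$ can be included by reading $Q(p,\infty)$ as the coefficient of $y^4$.

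Suppose that a space $H'$ without derivatives, of dimension $k'$, gives a gauge equivalent solution. By Lemma 5, $Q'=g(p)c(y)Q$ with $c$ rational. The properties of $Q$ force $c$ to be a polynomial of degree at most $k'-4$. The functionals $F\mapsto h(cF)$, $h\in H'$, have no derivatives and annihilate $QE_p$. They span a space of dimension at least $k'-\deg c\ge4$, a contradiction. ∎

## 6. Positive solitons

Let the marked points be real and ordered as

$$(y_1<\dots<y_6)=(a_1<b_3<a_2<b_1<a_3<b_2).\tag{20}$$

Put $I_j=(y_j,y_{j+1})$, with $y_7=+\infty$. Take nodes $\kappa_1<\dots<\kappa_n$ in these intervals. Let $A$ be a $k\times n$ block diagonal matrix of rank $k$, with one block, possibly empty, for each interval. Require all maximal minors of each block to be nonnegative. Thus $A$ is a point of a product of six totally nonnegative Grassmannians. With $\Delta_J$ the minor on the columns $J$, define

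$$\tau_\alpha(p)=\sum_{|J|=k}\Delta_J(A)\prod_{\substack{i,j\in J\\ i<j}}(\kappa_j-\kappa_i)\prod_{i\in J}|\kappa_i-a_\alpha|\,|E_p(\kappa_i)|.\tag{21}$$

**Theorem 3.** *Every triple (21) is a positive solution of (1), with the positive constants given by (2) and (3). Conversely, let $r_\alpha,s_\alpha$ be any positive numbers. Let the $\tau_\alpha$ be finite real combinations of exponentials $z^p$, $z\in\mathbb R_{>0}^3$, that solve (1) and are positive on $\mathbb Z^3$. Then, after each $\tau_\alpha$ is divided by an exponential, the solution is a gauge transform of (21) with positive gauge factors.*

*Proof.* Call a real space $H$ *split* if it has a basis in which each functional involves nodes of one interval only. For such $H$, replacing a factor $x-y_j$ of $F$ by $|x-y_j|$ multiplies $T[F]$ by a sign that depends only on $j$. Hence (6) holds with absolute values at the marked points. Also,

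$$T_\alpha^+(p)=T\big[\,|x-a_\alpha|\,|E_p|\,\big]$$

is a gauge transform of $T_\alpha$. By the Cauchy–Binet formula, (21) has this form. This proves the first assertion. The converse takes six steps.

*Step 1: a split Casoratian.* Apply the Corollary. Since $\Gamma\subset\mathbb R_{>0}^3$, there is no torsion and no coordinate $-1$. The new $s_\alpha$ are positive. By (3), the marked points can be taken real, with $\{a_\alpha,b_\alpha\}$ separating $\{a_\beta,a_\gamma\}$. This is the cyclic order (20).

If $(u,v)\in\Sigma$, then $u$ lies on the circular arc from $a_\alpha$ to $b_\alpha$ through $v$. For nonreal $v$, the circles for $\alpha=1,2$ meet exactly once in each half-plane, which would force $u=v$. So $u$ and $v$ are real. They lie between the same two consecutive marked points, because the signs of $f$ distinguish the six real arcs.

Choose the coordinate so that (20) holds and $S\subset(y_1,\infty)$. The series $P$ is real by uniqueness, so the space (16) is real and split.

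We fix some notation. Let $\mathcal A=\prod_\kappa\mathbb R[x]/(x-\kappa)^{m_\kappa}$ be an algebra of jets at the nodes, with $H\subset\mathcal A^*$. It acts on $\mathcal A^*$ by multiplying the argument. Let $G=\exp\mathcal A$ be the group of jets with positive values. Let $\Omega$ be the compact set of oriented split $k$-planes in $\mathcal A^*$, viewed as rays $\omega=\mathbb R_{>0}\,h_1\wedge\dots\wedge h_k$. The sign of $T_\omega[F]$ is well defined, and $T_{g\omega}[F]=T_\omega[gF]$ for $g\in G$. We use two facts.

(a) If the plane $\omega$ is $\mathcal A$-invariant, then $T_\omega$ has no zero on $G$. Indeed, the plane is then spanned by the derivatives of orders less than some $n_\kappa$ at each node. So $T_\omega[F]$ is $\prod F(\kappa)^{n_\kappa}$ times a nonzero confluent Vandermonde determinant.

(b) Suppose that $\omega$ is invariant under a function $\eta$ whose derivative has no zero on $I_j$. Then the part of $\omega$ over $I_j$ is $\mathcal A$-invariant. Indeed, by Hermite interpolation, polynomials in $\eta$ give all jets at the nodes in $I_j$.

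*Step 2: the gauge is positive.* Let $\omega$ represent $H$. The operator $\log|f_i|$ has real spectrum, so the ray $|f_i|^t\omega$ converges as $t\to+\infty$. The limit is invariant under $\log|f_i|$, hence under $\mathcal A$ by (b). By (a), for each $p$ and all large $t$, the number $T_\alpha^+(p+te_i)$ is nonzero, with a sign independent of $p$ and $\alpha$.

By the Corollary, $\tau_\alpha/T_\alpha^+$ is a product of three meromorphic functions of one real variable each. Evaluate it at $p+te_i$ for large integer $t$. Since $\tau_\alpha>0$, the factors in the variables other than $p_i$ are finite, nonzero and of constant sign on $\mathbb Z$. This holds for every $i$. After orienting $H$ suitably, we therefore have $T_\alpha^+>0$ on $\mathbb Z^3$, and the gauge factors can be taken positive.

*Step 3: positivity on a lattice of rank five.* Consider the products $F=\prod_j|x-y_j|^{n_j}$ with $n\in\mathbb Z^6$ and $\sum n_j=1$. Define the *charge* $\chi$ of $F$ by letting $\chi_\alpha$ be the sum of the powers at $a_\alpha$ and $b_\alpha$. The charges form a triangular lattice. Call a charge *good* if $T[F]>0$ for all $F$ of that charge. By Step 2, the vertices $e_1,e_2,e_3$ of one triangle are good.

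Apply (6) to the points $a_\alpha,b_\alpha,a_\beta,a_\gamma$, taken in increasing order. All its coefficients are positive. Its left side involves the charges $\chi'+2e_\alpha$ and $\chi'+e_\beta+e_\gamma$, for some $\chi'$. Its right side involves only $\chi'+e_\alpha+e_\beta$ and $\chi'+e_\alpha+e_\gamma$. Thus the reflection of a good triangle in any of its sides is good, and so all charges are good.

Let $\Lambda\subset G$ be the group of such products with $\sum n_j=0$, and put

$$\Omega_+=\{\omega\in\Omega:\ T_\omega[F]\ge0\text{ for all }F\in\Lambda\}.$$

This set is compact and $\Lambda$-invariant. We have just shown that it contains $|x-a_1|H$.

*Step 4: $T_\omega[1]>0$ on $\Omega_+$.* Suppose that the compact set $Z=\{\omega\in\Omega_+:T_\omega[1]=0\}$ is not empty. Choose $\omega\in Z$ whose $G$-orbit has least dimension.

Orbits are semialgebraic. So they are locally closed, and their boundaries consist of orbits of smaller dimension [15, §2.8]. Hence $Z\cap G\omega$ is compact. The stabilizer of $\omega$ is $\exp\mathcal B$, where $\mathcal B\subset\mathcal A$ is the subalgebra preserving the plane. The logarithm therefore identifies $G\omega$ homeomorphically with the vector space $\mathcal A/\mathcal B$.

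Put $U_j=|x-y_{j+1}|/|x-y_j|$. For $j=1,2$, apply (6) to the points $y_j,\dots,y_{j+3}$ with $F=|x-y_j|^{-1}|x-y_{j+2}|^{-1}$. At a point $\omega'\in Z$, the left side is zero and both terms on the right are nonnegative. Hence

$$T_{\omega'}[U_j]\;T_{\omega'}[U_{j+2}]=0,$$

so either $U_j\omega'$ or $U_{j+2}\omega'$ lies in $Z$.

Starting from $\omega$, we obtain an infinite bounded path in $\mathcal A/\mathcal B$ with steps $\log U_j$ and $\log U_{j+2}$. Dividing by the number of steps and passing to a limit gives

$$\theta\log U_j+(1-\theta)\log U_{j+2}\in\mathcal B\qquad\text{for some }\theta\in[0,1].$$

This function has positive derivative on every interval other than $I_j$ and $I_{j+2}$. The cases $j=1$ and $j=2$ together cover all six intervals. By (b), $\omega$ is $\mathcal A$-invariant. This contradicts (a).

*Step 5: positivity on $G$.* By Step 4 and compactness, there is a neighbourhood $\mathcal O$ of $1$ in $G$ such that $T_\omega[g]>0$ for all $g\in\mathcal O$ and $\omega\in\Omega_+$. Since $\Lambda$ preserves $\Omega_+$ and $G$ is commutative, $\mathcal O\,\Omega_+\subset\Omega_+$. Products of elements of $\mathcal O$ exhaust $G$, so $G$ preserves $\Omega_+$. Applying Step 4 again, we find that our space $H$ satisfies

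$$T[F]>0\qquad\text{for all }F\in G.\tag{22}$$

*Step 6: removal of derivatives.* Suppose that $\delta_\kappa\in H$. Using the polynomial basis $1,(x-\kappa)x^j$, we get $T_H[F]=F(\kappa)\,T_{(x-\kappa)H}[F]$ for a suitable basis of $(x-\kappa)H$. This space is split and has dimension $k-1$, and $F(\kappa)$ contributes a positive gauge factor. So we may assume that $H$ contains no $\delta_\kappa$. Take the $m_\kappa$ as small as possible.

Suppose that some $m_\kappa\ge2$. Let $\eta\in\mathcal A$ equal $(x-\kappa)^{m_\kappa-1}$ at $\kappa$ and zero at the other nodes. It acts on $\mathcal A^*$ with image $\mathbb R\delta_\kappa$, and it does not annihilate $H$. Choose a basis with $\eta h_1\neq0$ and $\eta h_i=0$ for $i>1$. Then

$$T[(1+t\eta)F]=T[F]+t\,T'[F],$$

where $T'$ is built from the independent functionals $\eta h_1,h_2,\dots,h_k$. By (22) this is positive for all real $t$, so $T'$ vanishes on $G$. But $T'[e^{tx}]$ is the Wronskian in $t$ of $k$ linearly independent analytic functions, and so is not identically zero. This contradiction shows that $H$ has no derivatives.

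Thus $h_i=\sum_lA_{il}\delta_{\kappa_l}$ with $A$ block diagonal, and

$$T[F]=\sum_J\Delta_J(A)\prod_{\substack{i,j\in J\\ i<j}}(\kappa_j-\kappa_i)\prod_{i\in J}F(\kappa_i).$$

In (22), take $F$ large at the nodes of $J$ and equal to $1$ at the others. This gives $\Delta_J(A)\ge0$. The nonzero $\Delta_J(A)$ are the products of the nonzero maximal minors of the blocks. After changing the signs of an even number of rows, every block is therefore totally nonnegative, and $T_\alpha^+$ is (21). ∎

## 7. Discussion

In Hirota's method one chooses the first terms of a perturbation series so that it stops. Theorem 1 shows that for (1), away from the exceptional parameters, every series in finitely many exponentials stops once the gauge is fixed suitably. The reason is arithmetic: a finitely generated group contains only finitely many solutions of the dispersion relation. Theorem 2 shows that the resulting class is larger than the simple Casoratians. Theorem 3 shows that, for real exponentials, positivity removes the extra solutions.

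Several questions are not settled here.

* We have not listed the spaces $H$ with derivatives for which all polynomial factors cancel.
* At exceptional parameters our counterexample is an infinite series. We do not know whether there is one that is a finite sum.
* The Corollary does not cover sums with polynomial coefficients, or sums whose group $\Gamma$ has torsion, such as periodic solutions.
* Theorem 3 does not cover positive solutions with oscillating exponentials.
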